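\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ec}{\mathbf{e}_{c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Wiener-Hopf Factorization and a Baxter-Donsker Inequality\\
for Time-Inhomogeneous L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
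\begin{tabular}{l@{} p{350pt}}
\hline \\[-.2em]
\textsc{Abstract}: \ & We prove a Wiener-Hopf factorization for every real-valued time-inhomogeneous L\'evy (additive) process, together with a universal bound on the product of the two factors at each frequency. The bound yields our main result, that the Baxter-Donsker formula survives as an inequality: the transforms of the suprema of two additive processes differ by at most an absolute constant times a Cauchy-type integral of the relative difference of their exponents, uniformly over all moving boundaries. As a consequence, boundary crossing probabilities in the stable limit theorem converge at the one-dimensional rate, for arbitrary boundaries and on an infinite horizon. We also show that the ascending factor determines the process if its random part has unbounded variation. In contrast with L\'evy processes, this fails for bounded variation.\\[0.5em]
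\textsc{Keywords:} \ & Wiener-Hopf factorization, additive process, Baxter-Donsker formula, moving boundary, stable limit theorem\\[0.5em]
\textsc{MSC2020:} \ & 60G51, 60G50, 60E10, 60F17\\[1em]
\hline
\end{tabular}}

\section{Introduction}\label{sec:Intro}

In this paper we extend the Wiener-Hopf theory of the supremum to all real-valued \emph{additive processes}, that is, L\'evy processes whose characteristics depend on time. The search for such a theory was proposed by Bielecki, Cheng and Gong \cite{BCG}, who treated Brownian motion with time-dependent drift and volatility.

To explain what is to be extended, we recall three facts about a L\'evy process $X$ with $\bE(e^{i\xi X_t})=e^{t\psi(\xi)}$. Let $\overline X$ be its running supremum and $\ec$ an independent exponential time with rate $c$. Let $\phi_c^+$ and $\phi_c^-$ be the characteristic functions of $\overline X_{\ec}$ and $X_{\ec}-\overline X_{\ec}$. The first fact is the Wiener-Hopf factorization (cf. \cite[Section 45]{Sato})
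\begin{equation}\label{eq:WHLevy}
\frac{c}{c-\psi(\xi)}=\phi_c^+(\xi)\,\phi_c^-(\xi),\qquad \xi\in\bR .
\end{equation}
The second is the formula of Baxter and Donsker \cite{BD}. If $\psi(\xi)/\xi$ is integrable near zero, then
\begin{equation}\label{eq:BD}
\log\phi_c^+(\eta)=\frac1{2\pi i}\int_{\bR}\log\Big(\frac{c}{c-\psi(\xi)}\Big)\frac{\eta\,d\xi}{\xi(\xi-\eta)},\qquad \Im\eta>0 .
\end{equation}
This formula converts information about the exponent into information about the supremum. The third fact goes in the opposite direction: unless $X$ is non-increasing, the functions $\phi_c^+$, $c>0$, determine $\psi$. This follows from a theorem of Kwa\'snicki \cite{Kw}, who proved a conjecture of Chaumont and Doney \cite{CD}.

The proofs of these facts use the stationarity of the increments, and simulations in \cite{BCG} indicate that \eqref{eq:WHLevy} is false without it. The substitute found in \cite{BCG} is a decomposition of the space-time resolvent through passage time semigroups. It relies on continuous paths and on a range condition, which is verified there for piecewise constant coefficients. Related results for time-inhomogeneous finite Markov chains are in \cite{BCGH,BCCG}. One may also regard an additive process as a Markov additive process modulated by time, and such processes have factorizations in terms of ladder processes (see \cite{AS,Iv,Ka} for various settings). However, the factors are non-commuting operators, so one cannot take logarithms, and we know of no counterpart of \eqref{eq:BD}. The difficulty is already present for a L\'evy process and a curved boundary.

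We establish a counterpart of each of the three facts. Theorem \ref{thm:WH} factorizes the characteristic function of an arbitrary additive process into those of its supremum and its drawdown. The product in \eqref{eq:WHLevy} becomes a Stieltjes integral in time. The same theorem bounds the product of the factors, frequency by frequency, by an absolute constant.

Our main result is Theorem \ref{thm:BD}. It states that the dependence of the supremum on the exponent described by \eqref{eq:BD} persists as an inequality, with the same kernel, for any two additive processes and any added drift. No regularity, non-degeneracy or moment condition is assumed. The theorem can be used for boundary crossing probabilities in the way that Esseen's smoothing inequality is used for distribution functions. We illustrate this in Corollary \ref{cor:stable}, which gives the optimal rate in the stable limit theorem simultaneously for all boundaries. The classical results of this kind, due to Nagaev \cite{Na} and Sakhanenko \cite{Sa}, concern Gaussian limits and Lipschitz boundaries on a finite horizon. For stable limits, see \cite{HDC} for rates in path-space metrics and \cite{DSW} for tail asymptotics of passage times over moving boundaries.

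Finally, Theorem \ref{thm:inverse} shows that the ascending factor determines an additive process whose random part has unbounded variation. The threshold is sharp, so Kwa\'snicki's theorem does not extend to all additive processes.

The factorization identities are elementary rearrangements of the decomposition of a path at its maximum. For stationary increments they are close to the quantile identities of Wendel \cite{We} and Dassios \cite{Da}. The main new ingredient is the bound on the product of the factors. At a time $t$ and a frequency $\xi$, the factor describing the past is small unless a record was set shortly before $t$. The factor describing the future is small unless the future supremum is attained shortly after $t$. These two events are independent, and together they place the overall maximum near $t$. Since there is only one first maximum, the sum over $t$ is bounded. We combine this observation with Lindeberg's replacement of one increment at a time. The use of Hardy spaces in Theorem \ref{thm:inverse} follows Ostrovskii \cite{Os} and Kwa\'snicki \cite{Kw}. What is new there is the reduction to a half-line problem without Spitzer's identity.

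Section \ref{sec:Setup} states the results and compares them with \eqref{eq:WHLevy} and \eqref{eq:BD}. Section \ref{sec:Aux} collects auxiliary facts about paths. Section \ref{sec:Discrete} proves the key estimates in discrete time, and Section \ref{sec:Proofs} contains the proofs of the main results. Section \ref{sec:Example} presents an explicitly solvable example. Two technical lemmas are proved in the appendix.

\section{Setup and the Main Results}\label{sec:Setup}

\subsection{Basic Setup}

We fix $T\in(0,\infty)$. An additive process $X=(X_t)_{t\in[0,T]}$ is a real-valued c\`adl\`ag process with $X_0=0$ which has independent increments and is continuous in probability. For $0\le s\le t\le T$ we have $\bE(e^{i\xi(X_t-X_s)})=e^{\psi_{s,t}(\xi)}$, where
\begin{equation}\label{eq:LK}
\psi_{s,t}(\xi)=i\xi(\gamma_t-\gamma_s)-\frac{\xi^2}{2}(\Sigma_t-\Sigma_s)+\int_{\bR}\big(e^{i\xi y}-1-i\xi y\1_{\{|y|\le1\}}\big)\,\nu((s,t],dy).
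\end{equation}
Here $\gamma$ is continuous, while $\Sigma$ and $t\mapsto\int(1\wedge y^2)\,\nu((0,t],dy)$ are finite, continuous and non-decreasing (cf. \cite[Theorem 9.8]{Sato}). We put
\[
a_{s,t}(\xi):=-\Re\psi_{s,t}(\xi)\ge0,\qquad M_{s,t}:=\sup_{r\in[s,t]}(X_r-X_s),
\]
and define the \emph{ascending} and \emph{descending factors} by
\[
\phi^+_{s,t}(\xi):=\bE\big(e^{i\xi M_{s,t}}\big),\qquad \phi^-_{s,t}(\xi):=\bE\big(e^{i\xi(X_t-X_s-M_{s,t})}\big).
\]
They extend to bounded holomorphic functions in the upper and the lower half-plane, respectively. The notation $\int_0^Tu_t\,d_tv_t$ stands for the limit of $\sum_ku_{t_{k-1}}(v_{t_k}-v_{t_{k-1}})$ as the mesh of the partition $(t_k)$ of $[0,T]$ tends to zero.

A \emph{drift} is any function $g:[0,T]\to[-\infty,\infty)$ with $g(0)=0$. We write
\[
M^g(X):=\sup_{t\in[0,T]}\big(X_t+g(t)\big)\in[0,\infty],
\]
which is a random variable by Lemma \ref{lem:countable} below. For $\Im\eta>0$ we set $e^{i\eta\cdot\infty}:=0$.

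When two additive processes $X$ and $Y$ are present, superscripts indicate the process. We measure the relative difference of their exponents at frequency $\xi$ by
\begin{equation}\label{eq:rho}
\rho(\xi):=\int_0^1\sup_{0\le s<t\le T}\frac{|\psi^X_{s,t}(\xi)-\psi^Y_{s,t}(\xi)|}{(t-s)/T+\theta a^X_{s,t}(\xi)+(1-\theta)a^Y_{s,t}(\xi)}\,d\theta .
\end{equation}
For example, if $X$ and $Y$ are symmetric L\'evy processes, then
\begin{equation}\label{eq:rhosym}
\rho(\xi)=\bigg|\log\frac{1-T\psi^X(\xi)}{1-T\psi^Y(\xi)}\bigg| .
\end{equation}

\subsection{Main Results}

We start with the factorization. The argument $\xi$ is suppressed.

\begin{theorem}\label{thm:WH}
For every additive process and every $\xi\in\bR$, the integrals below exist and
\begin{align}
e^{\psi_{0,T}}&=\phi^+_{0,T}-\int_0^T\phi^+_{0,t}\;d_t\phi^-_{t,T},\label{eq:WH1}\\
1&=\phi^-_{0,T}-\int_0^Te^{-\psi_{0,t}}\phi^-_{0,t}\;d_t\big(e^{\psi_{0,t}}\phi^+_{t,T}\big).\label{eq:WH2}
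\end{align}
Moreover,
\begin{equation}\label{eq:WH3}
\int_0^T\big|\phi^-_{0,t}\,\phi^+_{t,T}\big|\;d_ta_{0,t}\le52 ,
\end{equation}
where the last integral is taken in the Lebesgue-Stieltjes sense.
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{thm:BD}
Let $X$ and $Y$ be additive processes. For every drift $g$ and every $\eta\in\bC$ with $\Im\eta>0$,
\begin{equation}\label{eq:main}
\Big|\bE\big(e^{i\eta M^g(X)}\big)-\bE\big(e^{i\eta M^g(Y)}\big)\Big|\le\frac{53}{2\pi}\int_{\bR}\rho(\xi)\,\frac{|\eta|\,d\xi}{|\xi|\,|\xi-\eta|}.
\end{equation}
In particular, for every function $b:(0,T]\to(-\infty,\infty]$,
\begin{equation}\label{eq:cross}
\big|\bP\big(X\le b\text{ on }(0,T]\big)-\bP\big(Y\le b\text{ on }(0,T]\big)\big|\le\frac{53}{2\pi}\int_{\bR}\rho(\xi)\,\frac{d\xi}{|\xi|},
\end{equation}
and, whenever one of the two expectations is finite,
\begin{equation}\label{eq:mean}
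\big|\bE\big(M^g(X)\big)-\bE\big(M^g(Y)\big)\big|\le\frac{53}{2\pi}\int_{\bR}\rho(\xi)\,\frac{d\xi}{\xi^2}.
\end{equation}
\end{theorem}

The discrete-time version of \eqref{eq:main} is Proposition \ref{prop:BD}. It has the following consequence.

\begin{corollary}\label{cor:stable}
Let $Y$ be a non-deterministic $\alpha$-stable L\'evy process, $\alpha\in(0,2]$. Let $S$ be a random walk such that, for some $\beta\in(0,1)$,
\[
\bE\big(e^{i\xi S_1}\big)-\bE\big(e^{i\xi Y_1}\big)=O\big(|\xi|^{\alpha+\beta}\big),\qquad\xi\to0 .
\]
Then there is $C<\infty$ such that, for all $n\ge1$ and all sequences $(b_k)$ in $(-\infty,\infty]$,
\[
\big|\bP(S_k\le b_k\text{ for all }k\ge n)-\bP(Y_k\le b_k\text{ for all }k\ge n)\big|\le Cn^{-\beta/\alpha}.
\]
In particular, $\bP(S_k>b_k\text{ infinitely often})=\bP(Y_k>b_k\text{ infinitely often})$ for every $(b_k)$.
\end{corollary}

The order $n^{-\beta/\alpha}$ cannot be improved in general, even if only $b_n$ is finite. For instance, when $\alpha+\beta\le2$ it is attained by adding an independent symmetric $(\alpha+\beta)$-stable walk to $(Y_k)$.

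Our last result concerns the inverse problem.

\begin{theorem}\label{thm:inverse}
Let $X$ and $Y$ be additive processes with the same ascending factors $\phi^+_{s,t}$, $0\le s<t\le T$.
\begin{itemize}
\item[(i)] If $X$ and $Y$ have different laws, then for some $s<T$ the function $e^{\psi^X_{s,T}}$ agrees a.e. on $\bR$ with the boundary values of a quotient of two bounded holomorphic functions in the lower half-plane.
\item[(ii)] Suppose that for every $s<T$,
\begin{equation}\label{eq:UV}
\Sigma^X_T>\Sigma^X_s\qquad\text{or}\qquad\int_{\bR}(1\wedge|y|)\,\nu^X((s,T],dy)=\infty .
\end{equation}
Then $X$ and $Y$ have the same law.
\end{itemize}
\end{theorem}

Section \ref{sec:Example} shows that no weaker condition on the activity of the small jumps can replace \eqref{eq:UV}.

\subsection{Comments on the Main Results}

\begin{remark}[Computing the factors]
For a sequence $S_0=0,S_1,\dots,S_n$ with independent increments, define $\phi^\pm_{j,k}$ in the same way. The proof of \eqref{eq:WH1} then involves no error term, and gives
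\[
\phi^+_{0,n}+\phi^-_{0,n}=\bE\big(e^{i\xi S_n}\big)+\sum_{k=1}^n\phi^+_{0,k-1}\phi^-_{k,n}-\sum_{k=1}^{n-1}\phi^+_{0,k}\phi^-_{k,n}.
\]
The right-hand side involves only shorter intervals. The left-hand side is the transform of the sum of a probability law on $[0,\infty)$ and one on $(-\infty,0]$, and that sum determines both laws. So on a grid the factorization has a unique solution, which is found recursively. The factors of $X$ are the limits of these solutions as the mesh tends to zero. We do not claim uniqueness for the continuous-time equation \eqref{eq:WH1} by itself, nor a closed formula for the factors.
\end{remark}

\begin{remark}[Freezing the coefficients]
Suppose that $\psi^X_{s,t}=\int_s^t\Psi_r\,dr$ with L\'evy exponents $\Psi_r$. Suppose also that, for some $\varepsilon,\beta,h>0$,
\[
|\Psi_r(\xi)-\Psi_{r'}(\xi)|\le\varepsilon\,(1\wedge|\xi|^\beta)\big(1/T-\Re\Psi_r(\xi)\big)\qquad\text{whenever }|r-r'|\le h .
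\]
Let $Y$ be obtained by freezing $\Psi_r$ on the cells of a grid of mesh $h$, so that the classical theory applies to $Y$ on each cell. Then $\rho(\xi)\le\varepsilon(1\wedge|\xi|^\beta)$. Hence the error in \eqref{eq:main} is at most $C(\beta,\eta)\,\varepsilon$, whatever the process, the number of cells and the boundary.
\end{remark}

\subsection{Relation to the Classical Theory for L\'evy Processes}

Let $X$ be a L\'evy process, so that $\phi^\pm_{s,t}=\phi^\pm_{0,t-s}$. On the grid of mesh $h$, the proof of \eqref{eq:WH1} gives
\[
\sum_{k=0}^n\phi^+_{0,kh}\phi^-_{0,(n-k)h}-\sum_{k=1}^n\phi^+_{0,(k-1)h}\phi^-_{0,(n-k)h}=e^{nh\psi}+\varepsilon_{n,h}.
\]
Here $|\varepsilon_{n,h}|\le4$, and $\varepsilon_{n,h}\to0$ as $h\to0$, uniformly for bounded $nh$. We multiply by $(1-z)z^n$ with $z=e^{-ch}$ and sum over $n\ge0$. The left-hand side becomes the product of the two series $(1-z)\sum_nz^n\phi^\pm_{0,nh}$. Letting $h\to0$ we obtain \eqref{eq:WHLevy}. Likewise, \eqref{eq:WH2} corresponds to $(c-\psi)\phi_c^-\phi_c^+=c$, and \eqref{eq:WH3} corresponds to its consequence $|\phi_c^-\phi_c^+|(-\Re\psi)\le c$.

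Now let $X$ and $Y$ be symmetric L\'evy processes. By \eqref{eq:rhosym}, the right-hand side of \eqref{eq:main} is $53$ times the bound obtained by subtracting two copies of \eqref{eq:BD} with $c=1/T$ and moving the modulus inside the integral. Suppose further that the means are finite and $\psi^X\le\psi^Y$. The function \eqref{eq:rhosym} is concave in $T$, so we may take $T=\ec$ in \eqref{eq:mean} and apply Jensen's inequality. For $g$ bounded above this yields
\[
\Big|\bE\sup_{[0,\ec]}(X+g)-\bE\sup_{[0,\ec]}(Y+g)\Big|\le\frac{53}{2\pi}\int_{\bR}\log\frac{c-\psi^X(\xi)}{c-\psi^Y(\xi)}\,\frac{d\xi}{\xi^2}=53\,\big(\bE\overline X_{\ec}-\bE\overline Y_{\ec}\big).
\]
The equality follows from \eqref{eq:BD} with $\eta=i\lambda$ and $\lambda\downarrow0$. Thus, for every such pair, the estimate is sharp up to the value of the constant.

\section{Auxiliaries}\label{sec:Aux}

For a c\`adl\`ag function $x$ on $[s,t]$, let
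\[
\omega_x(h):=\sup\big\{|x(r)-x(r')|\wedge|x(r'')-x(r)|:\ r'\le r\le r''\le r'+h\big\}.
\]
Then $\omega_x(h)\to0$ as $h\to0$ (cf. \cite[Section 12]{Bi}). Given a partition $s=r_0<\dots<r_n=t$, we denote the past and future suprema by
\begin{equation}\label{eq:AB}
A_k:=\sup_{[s,r_k]}x,\qquad B_k:=\sup_{[r_k,t]}x .
\end{equation}

\begin{lemma}\label{lem:path}
Let $F:\bR\to\bC$ be bounded and uniformly continuous, and let $h$ be the mesh of the partition. Then
\[
\Xi:=\sum_{k=0}^nF(B_k-A_k)-\sum_{k=1}^nF(B_k-A_{k-1})
\]
satisfies $|\Xi|\le3\|F\|_\infty$ and $|\Xi-F(0)|\le2\sup\{|F(y)-F(y')|:|y-y'|\le\omega_x(h)\}$.
\end{lemma}

\begin{proof}
Choose $j$ such that $M:=\sup_{[s,t]}x$ equals the supremum over $[r_{j-1},r_j]$. Then $B_k=M$ for $k<j$, and $A_k=M$ for $k\ge j$. Hence the $k$-th term of the second sum cancels the $(k-1)$-th term of the first sum if $k<j$, and it cancels the $k$-th term if $k>j$. With $p:=M-A_{j-1}$ and $q:=M-B_j$, what remains is
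\[
\Xi=F(p)+F(-q)-F(p-q).
\]
Since $0\le p\le M-x(r_{j-1})$ and $0\le q\le M-x(r_j)$, we have $p\wedge q\le\omega_x(h)$. Both claims follow.
\end{proof}

The proofs of the next two lemmas are given in Appendix \ref{sec:App}.

\begin{lemma}\label{lem:est}
Let $X$ be an additive process.
\begin{itemize}
\item[(i)] There is $C_X<\infty$ such that, for every $s<T$ and every partition of $[s,T]$, the future suprema of $X$ satisfy $\sum_k\bE\big(1\wedge(B_{k-1}-B_k)\big)\le C_X$.
\item[(ii)] For a partition $(t_k)$ of a subinterval of $[0,T]$, let
\[
Z_k:=\1_{\{M_{t_{k-1},t_k}\ge1\}}\Big(1\wedge\big(M_{t_{k-1},t_k}-(X_{t_k}-X_{t_{k-1}})\big)\Big).
\]
Then $\sum_k\bE(Z_k)\to0$ as the mesh tends to zero.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:countable}
For every drift $g$ there is a countable set $D\subset\{g>-\infty\}$, containing $0$, such that $\sup_{[0,T]}(x+g)=\sup_D(x+g)$ for every right-continuous function $x$.
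\end{lemma}

\section{The Key Estimates in Discrete Time}\label{sec:Discrete}

In this section $S_0=0,S_1,\dots,S_n$ has independent increments, which we call steps, and $f_k$ is the characteristic function of the $k$-th step. We write
\[
A_i:=\max_{0\le l\le i}S_l,\qquad B_j:=\max_{j\le l\le n}S_l,\qquad A_{-1}:=B_{n+1}:=-\infty .
\]

\begin{proposition}\label{prop:key}
Let $\xi\in\bR$, let $\chi:[0,\infty)\to\bC$ be Borel with $|\chi|\le1$, and put
\[
U_k:=\bE\big(\chi(A_k)e^{i\xi S_k}\big),\qquad V_k:=\bE\big(e^{i\xi(B_k-S_k)}\big).
\]
Then
\[
\sum_{k=1}^n\big(1-|f_k(\xi)|\big)\,|U_{k-1}V_k|\le52 .
\]
\end{proposition}

\begin{proof}
We measure time by the clock $c_k:=\sum_{l=1}^k(1-|f_l(\xi)|)$. Its increments lie in $[0,1]$, and
\begin{equation}\label{eq:decay}
\big|\bE\big(e^{i\xi(S_{k'}-S_k)}\big)\big|\le e^{-(c_{k'}-c_k)},\qquad k\le k' .
\end{equation}
We set $\chi(-\infty):=0$ and $e^{i\xi\cdot(-\infty)}:=0$. Let $G$ be the first index at which $S$ attains its maximum.

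\smallskip\noindent\textbf{Step 1.} We first estimate each factor separately. Fix $k\in\{1,\dots,n\}$. For integers $m\ge0$ define
\[
i_m:=\max\{0\le l\le k-1:\ c_{k-1}-c_l\ge m\},\qquad j_m:=\min\{k\le l\le n:\ c_l-c_k\ge m\},
\]
with $\max\emptyset:=-1$ and $\min\emptyset:=n+1$. In particular $i_0=k-1$ and $j_0=k$. Consider the events
\[
E_{k,m}:=\{A_{i_m}>A_{i_{m+1}}\},\qquad F_{k,m}:=\{B_{j_m}>B_{j_{m+1}}\}.
\]
We have the finite telescoping sum
\[
\chi(A_{k-1})=\sum_{m:\,i_m\ge0}\big(\chi(A_{i_m})-\chi(A_{i_{m+1}})\big).
\]
Its $m$-th term is bounded by $2\cdot\1_{E_{k,m}}$ and depends only on the first $i_m$ steps. So in its contribution to $U_{k-1}$, the expectation of $e^{i\xi(S_{k-1}-S_{i_m})}$ factors out. By \eqref{eq:decay},
\[
|U_{k-1}|\le2\sum_{m\ge0}e^{-m}\,\bP(E_{k,m}).
\]
In the same way,
\[
e^{i\xi(B_k-S_k)}=\sum_{m:\,j_m\le n}e^{i\xi(S_{j_m}-S_k)}\Big(e^{i\xi(B_{j_m}-S_{j_m})}-e^{i\xi(B_{j_{m+1}}-S_{j_m})}\Big).
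\]
The bracket is bounded by $2\cdot\1_{F_{k,m}}$ and depends only on the steps after $j_m$. Therefore
\[
|V_k|\le2\sum_{m\ge0}e^{-m}\,\bP(F_{k,m}).
\]

\smallskip\noindent\textbf{Step 2.} Next we locate the maximum. Let $m,m'\ge0$. The event $E_{k,m}$ depends on the steps before $k$, and $F_{k,m'}$ depends on the steps after $k$, so the two are independent. On their intersection, neither $A_{i_{m+1}}$ nor $B_{j_{m'+1}}$ is the overall maximum. Hence $i_{m+1}<G<j_{m'+1}$, and by the definition of these indices
\begin{equation}\label{eq:near}
c_{k-1}<c_G+m+1,\qquad c_k>c_G-m'-1 .
\end{equation}
For a given value of $G$, the intervals $(c_{k-1},c_k]$ which satisfy \eqref{eq:near} are disjoint and lie in $(c_G-m'-2,\,c_G+m+2)$. Consequently,
\[
\sum_{k=1}^n(c_k-c_{k-1})\,\bP(E_{k,m})\,\bP(F_{k,m'})=\bE\bigg(\sum_{k=1}^n(c_k-c_{k-1})\1_{E_{k,m}\cap F_{k,m'}}\bigg)\le m+m'+4 .
\]
Together with Step 1, this bounds the sum in the statement by
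\[
4\sum_{m,m'\ge0}e^{-m-m'}(m+m'+4)=\frac{16}{(1-e^{-1})^2}+\frac{8e^{-1}}{(1-e^{-1})^3}<52 .\qedhere
\]
\end{proof}

Let $S'$ be a second such sequence, whose steps have characteristic functions $h_k$. Let $w_1,\dots,w_n\ge0$ satisfy $\sum_kw_k\le1$. With the convention $0/0:=0$, define for $\theta\in(0,1)$
\begin{equation}\label{eq:R}
R(\theta,\xi):=\max_{1\le k\le n}\frac{|f_k(\xi)-h_k(\xi)|}{w_k+\theta(1-|f_k(\xi)|)+(1-\theta)(1-|h_k(\xi)|)},\qquad\varrho(\xi):=\int_0^1R(\theta,\xi)\,d\theta .
\end{equation}

\begin{proposition}\label{prop:BD}
Let $g_0\ge0$, $g_1,\dots,g_n\in\bR$ and $\Im\eta>0$. Then
\[
\Big|\bE\big(e^{i\eta\max_k(S_k+g_k)}\big)-\bE\big(e^{i\eta\max_k(S'_k+g_k)}\big)\Big|\le\frac{53}{2\pi}\int_{\bR}\varrho(\xi)\,\frac{|\eta|\,d\xi}{|\xi|\,|\xi-\eta|}.
\]
\end{proposition}

\begin{proof}
Since $|e^{i\eta g_0}|\le1$, we may subtract $g_0$ from all the $g_k$. We then absorb $g_k-g_{k-1}$ into the $k$-th steps of both sequences, which does not change $R$. So we assume that $g\equiv0$. Put $K(\xi):=\eta/(\xi(\xi-\eta))$. We may assume that $\varrho|K|$ is integrable. The denominators in \eqref{eq:R} are at most $2$, so $|f_k-h_k|\le2\varrho$, and $(f_k-h_k)K$ is integrable too.

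\smallskip\noindent\textbf{Step 1.} Let $u(x):=e^{i\eta x^+}$. Closing the contour in the upper half-plane for $x>0$, and in the lower half-plane for $x<0$, gives
\[
u(x)-1=\frac1{2\pi i}\int_{\bR}(e^{i\xi x}-1)K(\xi)\,d\xi .
\]
The integrals over $\{|\xi|>\varepsilon\}$ are bounded uniformly in $x$ and $\varepsilon$. Indeed, $K$ is integrable at infinity, $K(\xi)+1/\xi$ is bounded, and the sine integral is bounded. Let $\mu_k$ and $\mu'_k$ be the laws of the $k$-th steps, and let $\kappa_k:=\mu_k-\mu'_k$. This measure has total mass zero, so bounded convergence yields
\begin{equation}\label{eq:Fourier}
\int_{\bR}u(x+y)\,\kappa_k(dy)=\frac1{2\pi i}\int_{\bR}e^{i\xi x}\big(f_k(\xi)-h_k(\xi)\big)K(\xi)\,d\xi,\qquad x\in\bR .
\end{equation}

\smallskip\noindent\textbf{Step 2.} Under $\bP_\theta$, let the steps of $S$ be independent with laws $\theta\mu_k+(1-\theta)\mu'_k$. We need to estimate $\Lambda(1)-\Lambda(0)$, where $\Lambda(\theta):=\bE_\theta(e^{i\eta A_n})$ is a polynomial in $\theta$. If the $k$-th step equals $y$, then
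\[
A_n=A_{k-1}+(J_k+y)^+,\qquad J_k:=(S_{k-1}-A_{k-1})+(B_k-S_k).
\]
Neither $A_{k-1}$ nor $J_k$ involves the $k$-th step. By the product rule, \eqref{eq:Fourier}, and the independence of the steps before and after $k$,
\[
\Lambda'(\theta)=\sum_{k=1}^n\bE_\theta\bigg(e^{i\eta A_{k-1}}\int_{\bR}u(J_k+y)\,\kappa_k(dy)\bigg)=\frac1{2\pi i}\int_{\bR}\sum_{k=1}^nU_{k-1}\,(f_k-h_k)\,V_k\;K\,d\xi .
\]
Here $U_k$ and $V_k$ are as in Proposition \ref{prop:key}, computed under $\bP_\theta$ with $\chi(x)=e^{i(\eta-\xi)x}$. Note that $|\chi|\le1$ on $[0,\infty)$.

Under $\bP_\theta$ the $k$-th step has characteristic function $f^\theta_k=\theta f_k+(1-\theta)h_k$, and
\[
1-|f_k^\theta|\ge\theta(1-|f_k|)+(1-\theta)(1-|h_k|).
\]
Using $|U_{k-1}V_k|\le1$ and Proposition \ref{prop:key}, we obtain
\[
\sum_{k=1}^n|f_k-h_k|\,|U_{k-1}V_k|\le R(\theta,\xi)\sum_{k=1}^n\big(w_k+1-|f^\theta_k|\big)|U_{k-1}V_k|\le53\,R(\theta,\xi).
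\]
Integration in $\xi$ and $\theta$ finishes the proof.
\end{proof}

\section{Proofs of the Main Results}\label{sec:Proofs}

\subsection{Proof of Theorem \ref{thm:WH}}

Let $(t_k)_{k=0}^n$ be a partition of $[0,T]$, and let $A_k$, $B_k$ be given by \eqref{eq:AB} for the path of $X$. For $j\le k$, the independence of the increments gives
\[
\bE\big(e^{i\xi(X_T-(B_k-A_j))}\big)=\phi^+_{0,t_j}\phi^-_{t_k,T},\qquad\bE\big(e^{i\xi(B_k-A_j)}\big)=e^{-\psi_{0,t_j}}\phi^-_{0,t_j}\cdot e^{\psi_{0,t_k}}\phi^+_{t_k,T}.
\]
We apply Lemma \ref{lem:path} path by path with $F(y)=e^{i\xi(X_T-y)}$. By the first formula,
\[
\bE(\Xi)=\phi^+_{0,T}-\sum_{k=1}^n\phi^+_{0,t_{k-1}}\big(\phi^-_{t_k,T}-\phi^-_{t_{k-1},T}\big).
\]
By bounded convergence, $\bE(\Xi)\to\bE(e^{i\xi X_T})$ as the mesh tends to zero. This is \eqref{eq:WH1}. The choice $F(y)=e^{i\xi y}$ and the second formula give \eqref{eq:WH2} in the same way.

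To prove \eqref{eq:WH3}, we apply Proposition \ref{prop:key} to $S_k=X_{t_k}$, with $t_k=kT/n$ and $\chi(x)=e^{-i\xi x}$. Put $Q_n(t):=|U_{k-1}V_k|$ for $t\in(t_{k-1},t_k]$. We have $1-|f_k|=1-\exp(-a_{t_{k-1},t_k})$, and $\max_ka_{t_{k-1},t_k}\to0$. Hence
\[
\limsup_{n\to\infty}\int_0^TQ_n(t)\,d_ta_{0,t}\le52 .
\]
Fix $t\in(0,T)$. The path of $X$ is right-continuous, and it is a.s. continuous at $t$. So the maxima over the grid points in $[0,t)$ and in $[t,T]$ converge a.s. to the suprema over $[0,t]$ and $[t,T]$. It follows that $Q_n(t)\to|\phi^-_{0,t}\phi^+_{t,T}|$, and Fatou's lemma gives \eqref{eq:WH3}.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:BD}}

Let $0=t_0<\dots<t_n$ be points of the set $D$ from Lemma \ref{lem:countable}. We apply Proposition \ref{prop:BD} with
\[
S_k=X_{t_k},\qquad S'_k=Y_{t_k},\qquad g_k=g(t_k),\qquad w_k=(t_k-t_{k-1})/T .
\]
We claim that $\varrho\le\rho$. Fix $k$ and $\xi$. Write $z$ and $z'$ for the exponents of $X$ and $Y$ over $[t_{k-1},t_k]$, and put $a:=-\Re z$ and $a':=-\Re z'$. Then
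\[
|f_k-h_k|=|e^z-e^{z'}|\le|z-z'|\,I,\qquad I:=\int_0^1e^{-va-(1-v)a'}\,dv .
\]
Dropping one or both terms in the exponent shows that $I\le1$, $aI\le1-e^{-a}$ and $a'I\le1-e^{-a'}$. Therefore
\[
\frac{|f_k-h_k|}{w_k+\theta(1-e^{-a})+(1-\theta)(1-e^{-a'})}\le\frac{|z-z'|}{w_k+\theta a+(1-\theta)a'},
\]
which proves the claim. Thus \eqref{eq:main} holds for the maxima over $\{t_0,\dots,t_n\}$. We let these finite sets increase to $D$, and obtain \eqref{eq:main} by bounded convergence.

For $\eta=i\lambda$ with $\lambda>0$, the kernel satisfies
\begin{equation}\label{eq:kernel}
\frac{|\eta|}{|\xi|\,|\xi-\eta|}\le\frac1{|\xi|}\wedge\frac{\lambda}{\xi^2}.
\end{equation}
As $\lambda\to\infty$ we have $\bE(e^{-\lambda M^g})\to\bP(M^g=0)$. Taking $g=-b$ on $(0,T]$ gives \eqref{eq:cross}. As $\lambda\downarrow0$ we have $\lambda^{-1}\bE(1-e^{-\lambda M^g})\uparrow\bE(M^g)$, which gives \eqref{eq:mean}.\hfill$\Box$

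\subsection{Proof of Corollary \ref{cor:stable}}

Let $f$ and $h$ be the characteristic functions of $S_1$ and $Y_1$, and let $\lambda:=n^{-1/\alpha}$. Constants depend only on $f$, $h$ and $\beta$. Since $|h(\xi)|=e^{-c|\xi|^\alpha}$ with $c>0$, there are $c_0,\xi_0>0$ such that
\[
|f(\xi)|\vee|h(\xi)|\le1-c_0|\xi|^\alpha,\qquad|\xi|\le\xi_0 .
\]

\smallskip\noindent\textbf{Step 1.} We estimate the function $\varrho$ in \eqref{eq:R} for $f_k=f$, $h_k=h$ and $w_k=0$. It does not depend on the number of steps. For $|\xi|\le\xi_0$ we have $\varrho(\xi)\le C|\xi|^\beta$. For $|\xi|\ge\xi_0$, the quantity $1-|h(\xi)|$ is bounded away from zero, and integration in $\theta$ gives
\[
\varrho(\xi)\le C\big(1+\log(1/d(\xi))\big),\qquad d:=(1-|f|^2)^{1/2}.
\]
Note that $d(\xi)=2^{-1/2}\|1-e^{i\xi W}\|_{L^2}$, where $W$ is the difference of two independent steps. Hence $d(\xi-\xi')\le d(\xi)+d(\xi')$. Let $J$ be a closed interval of length $\xi_0$, and let $\xi'$ minimize $d$ on $J$. Then
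\[
2d(\xi)\ge d(\xi-\xi')\ge\big(c_0|\xi-\xi'|^\alpha\big)^{1/2},\qquad\xi\in J .
\]
So $\int_J\varrho\le C$ uniformly in $J$. Since $0<\beta<1$ and $\lambda\le1$, it follows that
\begin{equation}\label{eq:rate}
\int_{\bR}\varrho(\xi)\Big(\frac1{|\xi|}\wedge\frac\lambda{\xi^2}\Big)d\xi\le C(\lambda^\beta+\lambda)\le C\lambda^\beta .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We replace the first $n$ steps. Let $\Phi(x):=\bP(-Y_n<x)$. Stable densities are smooth and unimodal (cf. \cite[Theorem 53.1]{Sato}), so scaling gives $\|\Phi''\|_1=2\|\Phi'\|_\infty\le C\lambda$. By Esseen's smoothing inequality (cf. \cite[Chapter V, Section 1]{Pe}),
\[
\sup_x\big|\bP(-S_n<x)-\Phi(x)\big|\le C\int_{|\xi|\le\xi_0}\frac{|f^n-h^n|}{|\xi|}\,d\xi+\frac{C\|\Phi'\|_\infty}{\xi_0}\le C\lambda^\beta ,
\]
where we used $|f^n-h^n|\le Cn|\xi|^{\alpha+\beta}e^{-c_0(n-1)|\xi|^\alpha}$.

By monotone limits, it suffices to treat finite values $b_k$ and a finite range $n\le k\le N$. Put $L:=\max_{n\le k\le N}(S_k-S_n-b_k)$, and define $L'$ from $Y$ in the same way. The walk exceeds the boundary exactly when $-S_n<L$, and $L$ is independent of $S_n$. Thus the two crossing probabilities are $\bE(\Phi(L))+O(\lambda^\beta)$ and $\bE(\Phi(L'))$.

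\smallskip\noindent\textbf{Step 3.} We replace the remaining steps. For every $y\in\bR$,
\[
\Phi(y)=\int_{\bR}\big(1-e^{-\lambda(y-x)^+}\big)\big(\Phi'(x)+\lambda^{-1}\Phi''(x)\big)\,dx,
\]
because $e^{\lambda(x-y)}(\Phi'+\lambda^{-1}\Phi'')$ is the $x$-derivative of $\lambda^{-1}e^{\lambda(x-y)}\Phi'$. Moreover, $\|\Phi'+\lambda^{-1}\Phi''\|_1\le C$. The variable $(L-x)^+$ equals $\max_j(S_{n+j}-S_n+g_j)$, with $g_0=(-b_n-x)^+$ and $g_j=-b_{n+j}-x$ for $j\ge1$. Hence Proposition \ref{prop:BD}, \eqref{eq:kernel} and \eqref{eq:rate} give
\[
\sup_x\big|\bE\big(e^{-\lambda(L-x)^+}\big)-\bE\big(e^{-\lambda(L'-x)^+}\big)\big|\le C\lambda^\beta .
\]
We conclude that $|\bE(\Phi(L))-\bE(\Phi(L'))|\le C\lambda^\beta$, which proves the estimate. The last statement of the corollary follows by letting $n\to\infty$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:inverse}}

Suppose that $X$ and $Y$ have different laws. By continuity in probability, there is $t^*<T$ such that $\Delta:=\psi^X_{0,t^*}-\psi^Y_{0,t^*}$ is not identically zero. For $n\ge1$ let $t_k:=kt^*/n$, and put
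\[
\Delta_k:=\psi^X_{t_{k-1},t_k}-\psi^Y_{t_{k-1},t_k},\qquad e_k:=\bE(Z_k^X)+\bE(Z_k^Y),\qquad1\le k\le n,
\]
with $Z_k$ as in Lemma \ref{lem:est}. Let $\kappa_k$ be the law of $X_{t_k}-X_{t_{k-1}}$ minus the law of $Y_{t_k}-Y_{t_{k-1}}$. We fix a smooth function $v$ with compact support in $(1,\infty)$, and set $v_k(x):=\int v(x+y)\,\kappa_k(dy)$. Constants may depend on $X$, $Y$ and $v$, but not on $n$ or $k$.

\smallskip\noindent\textbf{Step 1.} For $r\in[t_k,T]$ let $F_r(z):=\bE\big(v_k(z+M^X_{t_k,r})\big)$. We show that
\begin{equation}\label{eq:Fr}
|F_r(z)|+|F_r'(z)|\le Ce_k,\qquad z\le0 .
\end{equation}
Let $I:=X_{t_k}-X_{t_{k-1}}$. Then $M_{t_{k-1},r}=M_{t_{k-1},t_k}\vee(I+M_{t_k,r})$. For $z\le0$, the numbers $v(z+M_{t_{k-1},r})$ and $v(z+I+M_{t_k,r})$ can differ only if $M_{t_{k-1},t_k}$ is the larger term and exceeds $1$. In that case their arguments differ by at most $M_{t_{k-1},t_k}-I$. Therefore
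\[
\big|\bE\big(v(z+M_{t_{k-1},r})\big)-\bE\big(v(z+I+M_{t_k,r})\big)\big|\le C\,\bE(Z_k^X).
\]
The analogous estimate holds for $Y$. By hypothesis, the first expectation is the same for both processes, and so is the law of $M_{t_k,r}$. The difference of the second expectations is thus $F_r(z)$. This bounds $F_r$, and the same argument applied to $v'$ bounds $F'_r$.

\smallskip\noindent\textbf{Step 2.} We use the factorization to pass from suprema to increments. We claim that
\begin{equation}\label{eq:transfer}
|v_k(0)|+\big|\bE\big(v_k(X_T-X_{t_k})\big)\big|\le Ce_k .
\end{equation}
The first term is $|F_{t_k}(0)|$. For the second, we apply Lemma \ref{lem:path} to the path of $X$ on $[t_k,T]$, with a partition $(r_j)$ and $F(y)=v_k(X_T-X_{t_k}-y)$. For $l\le j$, the variable $A_l-X_{t_k}=M_{t_k,r_l}$ is independent of $X_T-B_j\le0$. Hence $\bE(F(B_j-A_l))=\bE(F_{r_l}(X_T-B_j))$, and
\[
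\bE(\Xi)=F_T(0)+\sum_{j\ge1}\bE\big(F_{r_{j-1}}(X_T-B_{j-1})-F_{r_{j-1}}(X_T-B_j)\big).
\]
By \eqref{eq:Fr}, the $j$-th term is at most $Ce_k\,\bE(1\wedge(B_{j-1}-B_j))$ in modulus. So $|\bE(\Xi)|\le Ce_k$ by Lemma \ref{lem:est} (i). Letting the mesh of $(r_j)$ tend to zero proves \eqref{eq:transfer}.

\smallskip\noindent\textbf{Step 3.} We select a cell on which $e_k$ is negligible compared with $\Delta_k$. By \eqref{eq:LK}, there are $\ell_k\in\bR$ and $m_k\ge0$ such that
\[
|\Delta_k(\xi)-i\xi\ell_k|\le(1+\xi^2)\,m_k,\qquad\sum_km_k\le C .
\]
Choose continuous compactly supported $\zeta_1,\zeta_2:\bR\to\bC$ with $\int\Delta\zeta_1\,d\xi=1$ and $\int i\xi\zeta_2\,d\xi=1$. Define
\[
N_k:=\Big|\int\Delta_k\zeta_1\,d\xi\Big|+\Big|\int\Delta_k\zeta_2\,d\xi\Big| .
\]
Then $|\ell_k|\le N_k+Cm_k$, and $\sum_kN_k\ge1$ because $\sum_k\Delta_k=\Delta$. Let $\varepsilon_n:=n^{-1}+\sum_ke_k$, which tends to zero by Lemma \ref{lem:est} (ii). Since $\sum_k(m_k+e_k/\varepsilon_n)\le C\sum_kN_k$, there is $k=k(n)$ such that
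\[
N_k>0,\qquad m_k\le CN_k,\qquad e_k\le C\varepsilon_nN_k .
\]
For this $k$ we have $|\Delta_k(\xi)|\le CN_k(1+\xi^2)$. We pass to a subsequence along which $t_k\to s\in[0,t^*]$ and $\Delta_k/(N_k(1+\xi^2))$ converges weak$^*$ in $L^\infty(\bR)$. Denote the limit by $H/(1+\xi^2)$. Then $|\int H\zeta_1|+|\int H\zeta_2|=1$, so $H\ne0$. None of these choices depends on $v$.

\smallskip\noindent\textbf{Step 4.} We pass to the limit. Write $v(x)=\int e^{i\xi x}\check v(\xi)\,d\xi$, where $\check v$ is a Schwartz function. The Fourier transform of $\kappa_k$ is $\Delta_kq_k$, where
\[
q_k:=\int_0^1\exp\big(\theta\psi^X_{t_{k-1},t_k}+(1-\theta)\psi^Y_{t_{k-1},t_k}\big)\,d\theta .
\]
So \eqref{eq:transfer} reads
\[
\Big|\int\check v\,\Delta_kq_k\,d\xi\Big|+\Big|\int\check v\,\Delta_kq_k\,e^{\psi^X_{t_k,T}}\,d\xi\Big|\le Ce_k .
\]
Along our subsequence, $q_k\to1$ and $e^{\psi^X_{t_k,T}}\to e^{\psi^X_{s,T}}$ pointwise, and both are bounded by $1$. Dividing by $N_k$ and letting $n\to\infty$, we find
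\[
\int\check v\,H\,d\xi=\int\check v\,H\,e^{\psi^X_{s,T}}\,d\xi=0 .
\]
Now fix $v\not\equiv0$ and apply this to all the translates $v(\cdot-x)$, $x\ge0$. The functions $H_1:=\check vH$ and $H_2:=H_1e^{\psi^X_{s,T}}$ belong to $L^1\cap L^2$, and they satisfy $\int e^{-i\xi x}H_j(\xi)\,d\xi=0$ for $x\ge0$. By the Paley-Wiener theorem, both belong to the Hardy space $H^2$ of the lower half-plane. Both are non-zero, because the entire function $\check v$ has only isolated zeros.

A non-zero function in $H^2$ is a quotient of two bounded holomorphic functions, and the logarithm of its modulus on $\bR$ is integrable with respect to $d\xi/(1+\xi^2)$ (cf. \cite[Chapter II]{Ga}). Since $e^{\psi^X_{s,T}}=H_2/H_1$ a.e., part (i) follows. We also get
\[
\int_{\bR}\frac{a^X_{s,T}(\xi)}{1+\xi^2}\,d\xi=\int_{\bR}\frac{\log|H_1(\xi)|-\log|H_2(\xi)|}{1+\xi^2}\,d\xi<\infty .
\]
In view of \eqref{eq:LK} and the identity $\int(1-\cos\xi y)(1+\xi^2)^{-1}d\xi=\pi(1-e^{-|y|})$, this is incompatible with \eqref{eq:UV}. Part (ii) follows.\hfill$\Box$

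\section{Example}\label{sec:Example}

We now describe a family of time-inhomogeneous processes with jumps of both signs whose ascending factor is explicit. The cancellation behind it is familiar from ruin theory with exponential claims and a constant force of interest (cf. \cite{ATT}).

Let $\Pi$ be the additive process which jumps at rate one, a jump at time $r$ being exponential with mean $e^{-r}$. Let $N$ be an independent non-decreasing additive process with
\[
\bE\big(e^{-\lambda(N_t-N_s)}\big)=\exp\Big(-\int_s^t\Theta_r(\lambda)\,dr\Big),\qquad\lambda\ge0 .
\]
Here each $\Theta_r$ is the Laplace exponent of a subordinator, and $\Theta$ is jointly continuous.

\begin{proposition}\label{prop:example}
For $X=\Pi-N$ and $x\ge0$,
\[
\bP(M_{s,t}>x)=p(s,t)\exp(-e^sx),\qquad p(s,t):=\int_s^t\exp\Big(-\int_s^r\big(1+\Theta_u(e^u)\big)\,du\Big)dr .
\]
\end{proposition}

\begin{proof}
Fix $t$. Let $U(r,y):=p(r,t)\exp(-e^ry)$ for $y\ge0$, and $U(r,y):=1$ for $y<0$. Let $\tau$ be the first time $r\ge s$ at which $y_r:=x-(X_r-X_s)$ is negative. This can only happen at a jump of $\Pi$. For $y\ge0$,
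\[
\int_0^\infty U(r,y-z)\,e^r\exp(-e^rz)\,dz=\big(p(r,t)\,e^ry+1\big)\exp(-e^ry).
\]
Hence, for $y\ge0$, the generator of $(r,y_r)$ applied to $U$ equals
\[
\Big(\partial_rp-p\,e^ry+\big(p\,e^ry+1-p\big)-\Theta_r(e^r)\,p\Big)\exp(-e^ry),
\]
which vanishes by the definition of $p$. By the change of variables formula for paths of bounded variation, $U(r\wedge\tau,y_{r\wedge\tau})$, $r\in[s,t]$, is a bounded martingale. Its initial value is $U(s,x)$, and its terminal value is $\1_{\{\tau\le t\}}=\1_{\{M_{s,t}>x\}}$.
\end{proof}

Thus the ascending factors depend on $N$ only through the function $r\mapsto\Theta_r(e^r)$. Let $L$ be any subordinator, with Laplace exponent $\Theta^L$, and let $\Pi'$, $\Pi''$ be copies of $\Pi$, all independent. Consider
\[
X_t:=\Pi_t-L_t-(1-e^{-t}),\qquad Y_t:=\Pi_t-L_t-\Pi'_t-\Pi''_t .
\]
The corresponding functions $\Theta_r(\lambda)$ are $\Theta^L(\lambda)+\lambda e^{-r}$ and $\Theta^L(\lambda)+2\lambda/(\lambda+e^r)$. They agree at $\lambda=e^r$. So $X$ and $Y$ have the same ascending factors on every interval, although their laws differ and neither process is monotone. The L\'evy measure of $L$ is subject only to $\int(1\wedge y)\,\nu^L(dy)<\infty$. Hence the integrability threshold in \eqref{eq:UV} is sharp.

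\appendix
\section{Proofs of the Technical Lemmas}\label{sec:App}

\subsection{Proof of Lemma \ref{lem:est}}

\textbf{(i)} Let $\tau_0:=0$ and $\tau_{j+1}:=\inf\{t\in(\tau_j,T]:|X_t-X_{\tau_j}|>1\}$. Let $J$ be the number of $j\ge1$ with $\tau_j<\infty$. By uniform continuity in probability and Ottaviani's inequality, there is $h>0$ such that
\[
\bP\Big(\sup_{r\in[u,(u+h)\wedge T]}|X_r-X_u|\ge1\Big)\le\frac12,\qquad u\in[0,T].
\]
By the strong Markov property, a given interval of length $h$ contains more than $m$ of the times $\tau_j$ with probability at most $2^{-m}$. Hence $\bE(J)<\infty$.

On each of the $J+1$ intervals $[\tau_j,\tau_{j+1})\cap[0,T]$, the oscillation of $X$ is at most $2$. So the non-increasing function $r\mapsto\sup_{[r,T]}X$ decreases by at most $2$ within each of them. At most $J$ cells $(r_{k-1},r_k]$ contain one of the times $\tau_j$, and each such cell contributes at most $1$. Altogether, $\sum_k1\wedge(B_{k-1}-B_k)\le3J+2$.

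\smallskip\noindent\textbf{(ii)} Let $h$ be the mesh. As in the proof of Lemma \ref{lem:path}, the smaller of $M_{t_{k-1},t_k}$ and $M_{t_{k-1},t_k}-(X_{t_k}-X_{t_{k-1}})$ is at most $\omega_X(h)$. So $Z_k\le\omega_X(h)$ for all $k$ as soon as $\omega_X(h)<1$. For a fixed c\`adl\`ag path, the number of cells with $M_{t_{k-1},t_k}\ge1$ is bounded uniformly over all partitions. Hence $\sum_kZ_k\to0$ a.s. as $h\to0$. The $Z_k$ are independent and take values in $[0,1]$, and therefore
\[
\bE\big(e^{-\sum_kZ_k}\big)\le\exp\Big(-(1-e^{-1})\sum_k\bE(Z_k)\Big).
\]
The left-hand side tends to $1$, so $\sum_k\bE(Z_k)\to0$.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:countable}}

For rational $q$, let $D_q$ consist of a countable dense subset of $\{g>q\}$, together with the countably many points of $\{g>q\}$ that are isolated from the right in this set. Let $D:=\{0\}\cup\bigcup_qD_q$. Suppose that $x(t)+g(t)>\ell$, and choose a rational $q<g(t)$ with $x(t)+q>\ell$. Either $t\in D_q$, or $t$ is the limit of a decreasing sequence in $D_q$. By right-continuity, there is $t'\in D_q$ with $x(t')+g(t')>x(t')+q>\ell$.\hfill$\Box$

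\end{document}
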